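\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\Po}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wh}{\widetilde{h}}

\title[Accessory parameters and Eichler integrals]{Accessory parameters, Eichler integrals, and a short proof of Bogo's deformation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Differentiation with respect to the accessory parameters of a punctured sphere $\Po/\Gamma$ defines operators on modular forms for $\Gamma$. Bogo identified them with Rankin--Cohen brackets against Eichler integrals, with derivatives along quasiconformal deformations, and with components of vector-valued modular forms. We give a short proof of all three statements. The first comes from writing the deformed differential equation in the undeformed coordinate $\tau$, the second from one Fourier integral, and the third from the covariance of the bracket.
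\end{abstract}

\maketitle

\section*{Introduction}

Let $P(t)=t(t-1)(t-1/9)$, and let $y_\rho(t)=1+9\rho t+\cdots$ be the power series solution of
\[
\frac{d}{dt}\Bigl(P(t)\frac{dy}{dt}\Bigr)+(t-\rho)\,y=0 .
\]
For $\rho=1/3$ this is Ap\'ery's equation for $\zeta(2)$, and substituting the Hauptmodul $t=q-4q^2+10q^3-\cdots$ of $\Gamma_1(6)$ turns $y_{1/3}$ into a modular form of weight one \cite{beukers}. Substitute the \emph{same} Hauptmodul when $\rho\ne1/3$. The quotient $u=y_\rho(t)/y_{1/3}(t)$ then satisfies
\[
\Bigl(q\frac{d}{dq}\Bigr)^2u=\Bigl(\rho-\frac13\Bigr)\bigl(9q-18q^2-27q^3+\cdots\bigr)\,u ,
\]
and the series on the right is a cusp form of weight four. The derivative of $u$ at $\rho=1/3$ is therefore a double integral of this cusp form. The variation of $q$ costs one more integration, which produces the Eichler integral.

\smallskip

The same happens for any $n$-punctured sphere $X=\Po/\Gamma$. Here there are $n-3$ accessory parameters, and Bogo \cite{bogo} attached to them operators $\partial_0,\dots,\partial_{n-4}$ on modular forms. We prove his main theorem, stated below with $'=d/d\tau$. The polynomial $P$ is monic with simple roots at the finite punctures.

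\begin{theorem*}[Bogo]
Let $t\colon\Po/\Gamma\to X$ be a Hauptmodul of an $n$-punctured sphere, $n\ge4$. For $0\le j\le n-4$ put $h_j=-t^j\,t'^2/P(t)$, and let $\wh_j$ be its Eichler integral.
\begin{enumerate}
\item The $h_j$ form a basis of $S_4(\Gamma)$, and for all $g\in M_k(\Gamma)$
\[
\partial_jg=kg\wh_j'+2\wh_jg'=[g,\wh_j]_1 .
\]
\item Let $\nu_j=\mathrm{Im}(\tau)^2\,\overline{h_j}$. The normalized Hauptmodul $t^{\eps\nu_j}$ of the quasiconformal deformation $\Gamma^{\eps\nu_j}$ of $\Gamma$ satisfies
\[
\partial_jt=4\,\frac{\partial t^{\eps\nu_j}}{\partial\bar\eps}\Bigr|_{\eps=0}.
\]
\item There is a linear map $\vec\partial_j\colon M_k(\Gamma)\to M_k(\Gamma,v_{0,2}^{h_j})$ with first component $\partial_j$, where $v^{h_j}_{0,2}$ is the extension of the symmetric tensor representations $v_0$ and $v_2$ given by the periods of $h_j$.
\end{enumerate}
\end{theorem*}

Part 2 depends on a normalization. We prove it both for the expansions at the cusp that are compared in \cite{bogo} and pointwise on $\Po$.

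In \cite{bogo}, part 1 is reached through Frobenius recursions, a family of higher-order Fuchsian operators, and an integral formula identified by its leading coefficient. Part 2 is deduced from the formula of Takhtajan and Zograf \cite{TZ} for the antiholomorphic derivatives of the accessory parameters. We need none of these. Beyond textbook analysis, we quote only the existence of the Fuchsian value and the Ahlfors--Bers theorem, which are already needed to define the objects in the statement. The operators are also studied in Bogo's thesis \cite{thesis}, and Keilthy and Raum \cite[\S2.3]{KR} have since interpreted them as first-order deformation cocycles.

Several ideas used below are not new. That the variation of a projective structure is governed by an Eichler integral is classical; see \cite{hejhal}. Lemma~\ref{lem:B} is a case of a formula of Ahlfors \cite{ahlfors61}, whose relevance to part 2 is pointed out in \cite{bogo}. Fourier versions of that formula were given by Nag \cite{nag} on the disc and by Teo \cite[Theorem 4.1]{teo} for periodic differentials. We prove the case we need from scratch. For part 3 we condense Bogo's argument and add the verification at the cusps.

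\smallskip

Section~\ref{sec:pre} sets up the notation. Part 1 is proved in Sections~\ref{sec:de} and~\ref{sec:mf}, part 2 in Section~\ref{sec:teich}, and part 3 in Section~\ref{sec:vv}. Section~\ref{sec:final} compares conventions with \cite{bogo}.

\section{Uniformization, cusp forms, and period polynomials}
\label{sec:pre}

Throughout, $\tau=x+iy$, $q=e^{2\pi i\tau}$, and a prime means $d/d\tau$.

\subsection{The uniformizing equation}

Let $X=\pro^1\smallsetminus\{a_1,\dots,a_{n-1}=0,a_n=\infty\}$ and $P(t)=\prod_{l=1}^{n-1}(t-a_l)$. For $\rho=(\rho_0,\dots,\rho_{n-4})$ put
\[
L_\rho=\frac{d}{dt}\Bigl(P(t)\frac{d}{dt}\Bigr)+\Bigl(\frac n2-1\Bigr)^2t^{n-3}+\sum_{j=0}^{n-4}\rho_jt^j .
\]
The Frobenius solutions at $t=0$ are $y_\rho=1+O(t)$ and $\hat y_\rho=y_\rho\log t+O(t)$, where both $O(t)$ terms are holomorphic in $(t,\rho)$ for small $t$. Set
\[
Q_\rho(t)=\exp(\hat y_\rho/y_\rho)=t+O(t^2),\qquad t_\rho=Q_\rho^{-1},\qquad f_\rho=y_\rho\circ t_\rho ,
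\]
the inverse being taken for composition. The product of $P$ with the Wronskian of $y_\rho,\hat y_\rho$ is constant in $t$. Letting $t\to0$ gives
\begin{equation}
\label{eq:wr}
P(t)\,y_\rho(t)^2\,\frac{d\log Q_\rho}{dt}=\frac{dP}{dt}(0)\qquad\text{for every }\rho .
\end{equation}

Let $t\colon\Po\to X$ be the universal covering, with group $\Gamma\subset\SL_2(\R)$. After a conjugation, $\infty$ is a cusp of width one above the puncture $0$, so that $t=\alpha q+O(q^2)$ with $\alpha\neq0$. By uniformization \cite{sg}, there is a parameter $\rho_F$, the \emph{Fuchsian value}, for which $\hat y_{\rho_F}/y_{\rho_F}$ is a M\"obius function of $\tau$. This ratio is $2\pi i\tau+\log\alpha+O(q)$, hence
\[
Q_{\rho_F}(t(\tau))=\alpha q .
\]
Thus $f(\tau):=y_{\rho_F}(t(\tau))$ and $\tau f(\tau)$ are both annihilated by $L_{\rho_F}$.

\begin{lemma}
\label{lem:basis}
The functions $h_j=-t^jt'^2/P(t)$, $0\le j\le n-4$, are a basis of $S_4(\Gamma)$.
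\end{lemma}

\begin{proof}
A holomorphic function $h$ on $\Po$ is invariant in weight four if and only if $h\,d\tau^2=p(t)\,dt^2/P(t)$ with $p$ holomorphic on $X$. Since $d\tau=dq/(2\pi iq)$, and likewise at the other cusps, $h$ is cuspidal if and only if this differential has at most simple poles at the punctures. As $dt^2$ has a pole of order four at $\infty$, this means that $p$ is a polynomial of degree at most $n-4$.
\end{proof}

\subsection{Eichler integrals and extensions}

For $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\R)$ write $\phi|_k\sigma=(c\tau+d)^{-k}\phi(\sigma\tau)$. The chain rule gives
\[
(\phi|_k\sigma)'=\phi'|_{k+2}\sigma-\frac{kc}{c\tau+d}\,\phi|_k\sigma .
\]
From it one obtains Bol's identity and the covariance of the Rankin--Cohen bracket $[g,\phi]_1=kg\phi'+2\phi g'$ in weights $k$ and $-2$:
\begin{equation}
\label{eq:cov}
(\phi|_{-2}\sigma)'''=\phi'''|_4\sigma,\qquad [g,\phi]_1\big|_k\sigma=[g|_k\sigma,\phi|_{-2}\sigma]_1 .
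\end{equation}

The \emph{Eichler integral} of $h=\sum_{m\ge1}b_mq^m\in S_4(\Gamma)$ is $\wh=\sum_{m\ge1}(2\pi im)^{-3}b_mq^m$, so that $\wh'''=h$. By \eqref{eq:cov}, for $\gamma\in\Gamma$ the difference $\wh|_{-2}\gamma-\wh$ is a polynomial $r_2(\gamma)\tau^2+r_1(\gamma)\tau+r_0(\gamma)$. Hence the column vector $E_h={}^t(\wh,\tau^2,\tau,1)$ satisfies
\begin{equation}
\label{eq:E}
E_h|_{-2}\gamma=v^h_{0,2}(\gamma)E_h,\qquad
v^h_{0,2}(\gamma)=\left(\begin{array}{c|ccc}
1&r_2(\gamma)&r_1(\gamma)&r_0(\gamma)\\ \hline
0&a^2&2ab&b^2\\
0&ac&ad+bc&bd\\
0&c^2&2cd&d^2
\end{array}\right).
\end{equation}
For $h\ne0$ the entries of $E_h$ are linearly independent, so $v^h_{0,2}$ is a representation. Its diagonal blocks are the trivial representation $v_0$ and the symmetric square $v_2$, and it is the extension considered in \cite{bogo}.

For a representation $v$ of $\Gamma$, the space $M_k(\Gamma,v)$ consists of the holomorphic vectors $G$ on $\Po$ with $G|_k\gamma=v(\gamma)G$ for all $\gamma\in\Gamma$ that are holomorphic at the cusps. The last condition means that, whenever $\sigma\infty$ is a cusp, the entries of $G|_k\sigma$ are polynomials in $\tau$ whose coefficients are Fourier series without negative exponents.

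\section{The deformation operators}

Near the cusp $\infty$, a form $g\in M_k(\Gamma)$ can be written uniquely as $g=f^kR(t)$ with $R$ a convergent power series. (If $k$ is odd and the cusp is irregular, $R$ is a series in $t^{1/2}$, and square roots below are chosen continuously in $\rho$.)

\begin{definition}
For $\mathrm{Im}\,\tau$ large and $\rho$ near $\rho_F$ put
\[
g_\rho(\tau)=f_\rho(\alpha q)^k\,R\bigl(t_\rho(\alpha q)\bigr),\qquad
\partial_jg=\frac{\partial g_\rho}{\partial\rho_j}\Bigr|_{\rho=\rho_F}.
\]
The same formulas with $k=0$ and $R(t)=t$ define $\partial_jt$.
\end{definition}

In \cite{bogo} it is assumed that $f\in M_1(\Gamma)$, in which case $R$ is a polynomial. We do not need this assumption.

\begin{theorem}
\label{thm:one}
For $g\in M_k(\Gamma)$ one has $\partial_jg=[g,\wh_j]_1$. Likewise $\partial_jt=2\wh_jt'$.
\end{theorem}

Together with Lemma~\ref{lem:basis}, this is part 1. From now on $j$ is fixed and $h=h_j$.

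\subsection{The deformed equation in the coordinate $\tau$}
\label{sec:de}

Let $\rho$ be obtained from $\rho_F$ by adding $s$ to the $j$-th entry, so that $L_\rho=L_{\rho_F}+st^j$. With $t=t(\tau)$ the undeformed Hauptmodul, put
\[
u_s=\frac{y_\rho(t)}{y_{\rho_F}(t)},\qquad
\tau_s=\tau+\frac1{2\pi i}\log\frac{Q_\rho(t)}{Q_{\rho_F}(t)} .
\]
Both $u_s-1$ and $\tau_s-\tau$ are holomorphic in $(q,s)$ near $(0,0)$, and both vanish when $q=0$ or $s=0$. A dot will denote $\partial/\partial s$ at $s=0$.

\begin{proposition}
\label{prop:hill}
We have $u_s''=shu_s$ and $\tau_s'=u_s^{-2}$. Consequently $\dot u=\wh'$ and $\dot\tau=-2\wh$.
\end{proposition}

\begin{proof}
In the variable $\tau$, the second-order operator $u\mapsto L_{\rho_F}(fu)$ has leading coefficient $P(t)f/t'^2$ and kills $1$ and $\tau$. It therefore has no lower-order terms, and
\[
0=L_\rho(fu_s)=\frac{P(t)f}{t'^2}\,u_s''+st^jfu_s=\frac{P(t)f}{t'^2}\,(u_s''-shu_s).
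\]
Dividing \eqref{eq:wr} for $\rho$ by \eqref{eq:wr} for $\rho_F$ gives $u_s^2\tau_s'=1$. Differentiating the two equations at $s=0$ gives $\dot u''=h$ and $\dot\tau'=-2\dot u$. These determine $\dot u$ and $\dot\tau$, which are power series in $q$ without constant term.
\end{proof}

\subsection{The action on modular forms}
\label{sec:mf}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By definition $\alpha e^{2\pi i\tau_s}=Q_\rho(t(\tau))$. At this point $t_\rho$ takes the value $t(\tau)$, and $f_\rho$ takes the value $y_\rho(t(\tau))=u_sf(\tau)$. Hence
\[
g_\rho(\tau_s)=u_s^k\,g(\tau).
\]
Differentiation at $s=0$ yields $\partial_jg+\dot\tau g'=k\dot ug$, that is, $\partial_jg=kg\wh'+2\wh g'$. The right-hand side continues $\partial_jg$ holomorphically to $\Po$. The argument applies equally to $g=t$ with $k=0$.
\end{proof}

\subsection{Quasiconformal deformations}
\label{sec:teich}

We use the Ahlfors--Bers theorem in the following form (\cite{AB}, \cite[Chapter V]{ahlfors}). For $\mu\in L^\infty(\C)$ with $\|\mu\|_\infty<1$, there is a unique quasiconformal homeomorphism $w^\mu$ of $\C$ that fixes $0,1$ and solves $w_{\bar z}=\mu w_z$. As $\|\mu\|_\infty\to0$,
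\begin{equation}
\label{eq:AB}
w^\mu(z)=z+V[\mu](z)+o(\|\mu\|_\infty)
\end{equation}
uniformly on compact sets. Here $V$ is $\C$-linear, and $V[\mu]$ is a continuous function, $O(|z|^2)$ at infinity, with $\partial_{\bar z}V[\mu]=\mu$ as distributions.

Let $\nu=y^2\bar h$ on $\Po$, extended by zero to $\C$. It is bounded because $h$ is a cusp form. Let $\nu^*(\tau)=\overline{\nu(\bar\tau)}$ be its reflection. For small $\eps\in\C$, the map $w=w^{\eps\nu+\bar\eps\nu^*}$ commutes with complex conjugation by uniqueness, and so preserves $\R$ and $\Po$. It also commutes with $\tau\mapsto\tau+1$. Indeed, the coefficient is periodic, so $w$ conjugates this translation to an affine map without fixed points, which sends $0$ to $1$. Add a real constant to $w$ to obtain a solution $w_\eps$ with
\begin{equation}
\label{eq:norm}
\int_0^1\bigl(w_\eps(x)-x\bigr)\,dx=0 ,
\end{equation}
and put $\Gamma^{\eps\nu}=w_\eps\Gamma w_\eps^{-1}$.

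The differential $\nu$ descends to a Beltrami coefficient $\mu$ on $X$, defined by $\mu(t)\,\overline{t'}/t'=\nu$. The map $F_\eps=a_1w^{\eps\mu}/w^{\eps\mu}(a_1)$ fixes $0,a_1,\infty$. Since $F_\eps\circ t$ and $w_\eps$ have the same Beltrami coefficient on $\Po$, the map
\begin{equation}
\label{eq:teps}
t^{\eps\nu}=F_\eps\circ t\circ w_\eps^{-1}\colon\Po\to F_\eps(X)
\end{equation}
is a holomorphic covering with group $\Gamma^{\eps\nu}$. It is the Hauptmodul of $\Gamma^{\eps\nu}$ normalized by keeping the three cusp values $0,a_1,\infty$. The cusp $\infty$ still has width one and lies above $0$, so we may write
\[
t^{\eps\nu}=\alpha_\eps q+O(q^2)=\sum_{m\ge1}T_m(\eps)\,Q^m,\qquad Q=\alpha_\eps q .
\]

\begin{theorem}
\label{thm:two}
The function $t^{\eps\nu}$ is real-differentiable in $\eps$ at $\eps=0$, and
\[
\partial_jt=4\,\frac{\partial t^{\eps\nu}}{\partial\bar\eps}\Bigr|_{\eps=0}
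=4\sum_{m\ge1}\frac{\partial T_m}{\partial\bar\eps}(0)\,(\alpha q)^m .
\]
\end{theorem}

The middle term is the derivative at fixed $\tau$. The last is the derivative at fixed $Q$, which is the one computed in \cite[Theorem 2]{bogo}. The coefficients $T_m$ do not change when a real constant is added to $w_\eps$. The formula at fixed $Q$ therefore also holds for the solution fixing $0,1,\infty$ used there.

By \eqref{eq:AB} we have $w_\eps(\tau)=\tau+\eps A(\tau)+\bar\eps B(\tau)+o(\eps)$ locally uniformly on $\C$, where $A-V[\nu]$ and $B-V[\nu^*]$ are constants. Only $B$ has to be computed.

\begin{lemma}
\label{lem:B}
On $\Po$ one has $B=-\frac12\wh$.
\end{lemma}

\begin{proof}
The function $B$ is continuous, $O(|\tau|^2)$ at infinity, and satisfies $\partial_{\bar\tau}B=\nu^*$. It has period $1$ because $w_\eps(\tau)-\tau$ does. For $m\in\mathbb Z$ and $y\in\R$ put
\[
\beta_m(y)=\int_0^1B(x+iy)\,q^{-m}\,dx=O\bigl((1+y^2)e^{2\pi my}\bigr).
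\]
Write $h=\sum b_mq^m$, with $b_m=0$ for $m\le0$. Recall that $\nu^*$ equals $y^2h(\bar\tau)$ for $y<0$ and vanishes for $y>0$. Since $\partial_y=i\partial_x-2i\partial_{\bar\tau}$ and $Bq^{-m}$ is periodic in $x$,
\[
\frac{d\beta_m}{dy}=-2i\int_0^1\nu^*q^{-m}\,dx=
\begin{cases}
-2i\,b_m\,y^2e^{4\pi my},&y<0,\\
0,&y\ge0.
\end{cases}
\]
This holds in the sense of distributions, and hence classically, as $\beta_m$ and the right-hand side are continuous.

For $m\le0$ the function $\beta_m$ is thus constant. It vanishes for $m<0$ because it decays as $y\to+\infty$, and for $m=0$ by \eqref{eq:norm}. For $m>0$ it decays as $y\to-\infty$, so its value for $y\ge0$ is
\[
-2i\,b_m\int_{-\infty}^0y^2e^{4\pi my}\,dy=\frac{-4i\,b_m}{(4\pi m)^3}=-\frac12\,\frac{b_m}{(2\pi im)^3}.
\]
So $B$ and $-\frac12\wh$ have the same Fourier coefficients on each horizontal line in $\Po$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
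By \eqref{eq:AB}, $F_\eps(z)=z+\eps C(z)+o(\eps)$ locally uniformly for some function $C$, with no term in $\bar\eps$. By \eqref{eq:teps}, the holomorphic functions $t^{\eps\nu}$ tend to $t$ locally uniformly, and so their derivatives tend to $t'$. Expanding both sides of $t^{\eps\nu}\circ w_\eps=F_\eps\circ t$ therefore gives
\[
t^{\eps\nu}+t'\,(\eps A+\bar\eps B)=t+\eps\,C(t)+o(\eps)
\]
locally uniformly on $\Po$. This proves differentiability. By Lemma~\ref{lem:B} and Theorem~\ref{thm:one},
\[
\frac{\partial t^{\eps\nu}}{\partial\bar\eps}\Bigr|_{\eps=0}=-t'B=\frac12\,\wh\,t'=\frac14\,\partial_jt .
\]
Local uniformity allows us to differentiate the Fourier coefficients $T_m(\eps)\alpha_\eps^m$ one at a time. As $\wh t'=O(q^2)$, the case $m=1$ shows that $\partial\alpha_\eps/\partial\bar\eps=0$ at $\eps=0$. The $\bar\eps$-derivative of the $m$-th coefficient is then $\alpha^m\,\partial T_m/\partial\bar\eps$, which is the second equality.
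\end{proof}

By the chain rule, the first equality also holds with $R(t)$ and $R(t^{\eps\nu})$ in place of $t$ and $t^{\eps\nu}$, for any rational function $R$. In particular it holds for every Hauptmodul of $\Gamma$.

\subsection{Vector-valued forms}
\label{sec:vv}

For part 3 we apply the bracket to each entry of $E_h$.

\begin{proposition}
\label{prop:vv}
For $g\in M_k(\Gamma)$, the vector
\[
\vec\partial_jg:=[g,E_h]_1=
\begin{pmatrix}
\partial_jg\\
2\tau^2g'+2k\tau g\\
2\tau g'+kg\\
2g'
\end{pmatrix}
\]
belongs to $M_k(\Gamma,v^{h}_{0,2})$.
\end{proposition}

\begin{proof}
The first entry is given by Theorem~\ref{thm:one}. For $\gamma\in\Gamma$, equations \eqref{eq:cov} and \eqref{eq:E} give
\[
[g,E_h]_1\big|_k\gamma=[g,v^h_{0,2}(\gamma)E_h]_1=v^h_{0,2}(\gamma)\,[g,E_h]_1 .
\]
If $\sigma\infty$ is a cusp, the third derivative of $E_h|_{-2}\sigma$ is ${}^t(h|_4\sigma,0,0,0)$. So each entry of $E_h|_{-2}\sigma$ is a polynomial plus a Fourier series with positive exponents. Hence $[g,E_h]_1|_k\sigma=[g|_k\sigma,E_h|_{-2}\sigma]_1$ satisfies the condition at the cusp.
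\end{proof}

This completes the proof of the theorem in the introduction.

\subsection{Concluding remarks}
\label{sec:final}

\begin{enumerate}
\item With $q\,d/dq$ in place of $d/d\tau$, as in the introduction of \cite{bogo}, part 1 holds unchanged for the basis $h_j/(2\pi i)^2$. The sign of $h_j$ is dictated by the sign of $\rho_j$ in $L_\rho$; in our opening example $\rho_0=-\rho$. For $k=2$, the last three entries of $\vec\partial_jg$ are twice those printed in \cite[Proposition 4]{bogo}. The factors displayed above are the ones valid in every weight.

\item At fixed $\tau$, the choice of the additive constant in $w_\eps$ matters. For the solution fixing $0,1,\infty$ one must replace $B$ by $B-B(0)$. The same proof then gives
\[
4\,\frac{\partial t^{\eps\nu}}{\partial\bar\eps}\Bigr|_{\eps=0}=\partial_jt-2\wh(0)\,t',\qquad
\wh(0)=\frac i2\int_0^\infty y^2h(iy)\,dy .
\]
For $\Gamma_1(6)$ the form $h_0=-t'^2/P(t)$ is real and nonzero along the imaginary axis, so the extra term does occur. With that solution, part 2 has to be read at fixed $Q$, as in the proof given in \cite{bogo}.

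\item The equations $u_s''=shu_s$, $\tau_s'=u_s^{-2}$ and $g_\rho(\tau_s)=u_s^kg(\tau)$ are exact in $s$. They remain valid, with the same proofs, when $\rho=\rho_F+s(\lambda_0,\dots,\lambda_{n-4})$ and $h=\sum\lambda_jh_j$. They thus determine all higher and mixed derivatives of $g_\rho$ by repeated integration of $q$-series.
\end{enumerate}

\end{document}
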